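\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Oscillons on displaced backgrounds in the $\phi^6$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oscillons of the one-dimensional $\phi^6$ model whose surroundings are
displaced from the vacuum by a finite amount. Such a displacement cannot be
static, so the background oscillates. We prove that, for almost every
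displacement with positive averaged squared mass, this background carries
infinitely many families of moving oscillons. They are exact solutions of the
field equation. At amplitude $\ep$ their radiation is exponentially small, and
their lifetime exponentially large, in a power of $1/\ep$. They shift the phase
of the background, and they exist even where the effective self-interaction is
repulsive.
\end{abstract}

\section{Introduction}

Real scalar fields can form oscillons, localized lumps which survive for a very
large number of oscillations although no charge protects them
\cite{BM,Gleiser}. In one dimension the small ones have an expansion in their
amplitude $\ep$. Segur and Kruskal \cite{SK} found that they radiate beyond all
orders of this expansion, and Fodor \textit{et al.} \cite{Fodor} computed the
radiation amplitude.

Around a vacuum much of this picture is now rigorous. Groves and Schneider
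\cite{GS1,GS2} and Lu \cite{Lu} constructed exact pulses with small, and then
exponentially small, tails. Gomide \textit{et al.} \cite{GGSZ} identified the
leading obstruction to removing the tails for odd nonlinearities, and Kowalczyk
and Martel \cite{KM} described the possible breathers of small energy. For a
spatially periodic medium, Dohnal, Pelinovsky and Schneider \cite{DPS} obtained
moving pulses around the zero solution, with polynomially small tails, under
non-resonance and spectral assumptions.

Correa and de Souza Dutra \cite{CD} asked whether oscillons can also live away
from the vacua. They added a constant to the expansion of the $\phi^6$ oscillon
and found, formally and to third order, displaced configurations, some of them
accompanied by a ``phantom'' of different amplitude and frequency. As we recall
in section 2, no solution can stay close to a constant far from the critical
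points of the potential. The question is therefore one about localized waves on
an oscillating background. For the integrable sine-Gordon equation, localized
solutions on periodic backgrounds are known explicitly \cite{PW,SF}. On
backgrounds of small amplitude the nonlinear Schr\"odinger approximation is
justified for times of order $\ep^{-2}$ \cite{ST}. Solitons in an externally
prescribed time-periodic medium have been derived formally \cite{PCS}. We know of
no existence theorem for oscillons on a dynamical background of finite amplitude
in a non-integrable scalar theory.

Here we prove one for the model of \cite{CD}. The displacement need not be small,
the expansion is controlled beyond all orders, and each background carries
infinitely many families of oscillons. The sign and non-resonance conditions
needed for the construction are proved, not assumed.

Section 2 introduces the backgrounds and states the result. Section 3 constructs
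the profile of the oscillons and section 4 bounds their radiation. Section 5
produces the exact solutions, and section 6 discusses their scope.

\section{The Basics}

After rescaling the field and the coordinates, the model of \cite{CD} has no free
parameter:
\begin{equation}\label{eom}
\partial_t^2\phi-\partial_x^2\phi+V'(\phi)=0,\qquad
V(\phi)=\tfrac12\phi^2(1-\phi^2)^2 .
\end{equation}
The vacua $0,\pm1$ are separated by barriers of height $2/27$ at $\pm1/\sqrt3$.

Suppose that a solution stays within $O(\ep)$ of a constant $k$ on a unit square
of space-time. Testing (\ref{eom}) against a bump function gives
$V'(k)=O(\ep)$. A small overall coupling, as used in \cite{CD}, does not avoid
this, since it only changes the units of $x$ and $t$. We therefore let the
displaced field move, and take as background the solution of
\begin{equation}
\Phi''+V'(\Phi)=0,\qquad \Phi(0)=k,\quad\Phi'(0)=0 .
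\end{equation}
If $V'(k)\ne0$ and $V(k)\ne2/27$, then $\Phi(t)$ is even, analytic and periodic,
with minimal period $T=2\pi/\Omega$. We write $\av{\cdot}$ for the mean over all
periodic variables, and set
\[
V_j=V^{(j)}(\Phi),\qquad m^2=\av{V_2}.
\]
We call such a $k$ \emph{admissible} if $m^2>0$. This is the averaged form of the
condition $V''(k)>0$ of \cite{CD}.

For example, $0<|k|\le0.3$ and $0.84\le|k|\le1.1$, $|k|\neq 1$, are admissible,
because $V''>0$ along these orbits. So is every $|k|\ge3/2$, for which $\Phi$
sweeps all three wells. Indeed, let $M_j=\av{\Phi^{2j}}$. If
$m^2=1-12M_1+15M_2\le0$, then $M_1^2\le M_2$ gives $M_1<0.71$ and $M_2<1/2$. The
virial identity then yields $V(k)=M_1-3M_2+2M_3\le k^2-0.79$, which is false for
$|k|\ge3/2$.

Linear waves $e^{ipx}\chi(t)$ on the background obey Hill's equation
\begin{equation}\label{hill}
\chi''+(p^2+V_2)\chi=0 .
\end{equation}
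We use its standard theory \cite{MW}. The trace $\Delta(p)$ of the monodromy
matrix is even and entire, $\Delta(0)=2$, and $\Delta(p)=2\cos pT+O(1/|p|)$ in
horizontal strips. For $p>0$ the rotation number $\nu(p)$ is a multiple of
$\Omega/2$ on each gap. In the bands $|\Delta|<2$ it is analytic and increasing,
and $\Delta=2\cos\nu T$.

For a carrier wave number $q$ in a band we write $\chi=P(t)e^{-i\nu t}$, with $P$
of period $T$, $\av{|P|^2}=1$ and $P(-t)=\overline{P(t)}$. We also set
\[
c=\nu'(q),\qquad\kappa=1-c^2,\qquad\sigma=\nu(q)-cq,\qquad Y=Pe^{-i\sigma t}.
\]
The oscillon will move with velocity $c_\ep=c-\ep^2\nu''(q)/2q$, and we put
$\xi=x-c_\ep t$ and $\kappa_\ep=1-c_\ep^2$.

\begin{theorem}
There is a set $\mathcal N$, with no accumulation point among the admissible
displacements, with the following property. Consider either
\begin{itemize}
\item[(i)] any admissible $k\notin\mathcal N$, with $\delta=\ep^M$ for any fixed
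$M\ge8$, or
\item[(ii)] almost any admissible $k$, with $\delta=\exp(-\ep^{-1/36})$.
\end{itemize}
Then there are arbitrarily large carriers $q$, each with $0<c<1$, an integer $N$
and constants $a>0$, $w_0\ne0$, such that for all small $\ep>0$ equation
(\ref{eom}) has a global solution $\phi$ with
\begin{equation}\label{main}
|\phi-\phi_{osc}|\le\delta^{1/2}\qquad\text{for }|x|+|t|\le\delta^{-1/8}.
\end{equation}
The profile $\phi_{osc}$ has period $NT$ in $t$ at fixed $\xi$. Uniformly in $x$
and $t$,
\begin{gather}
\phi_{osc}=\Phi(\theta_0)+2\ep a\sech(\ep\xi)\,
\mathrm{Re}\big[Y(\theta_0)e^{iq\xi}\big]+O(\ep^2),\qquad
\theta_0=t+\ep w_0\tanh\ep\xi,\label{profile}\\
\phi_{osc}=\Phi(t\pm t_\ep)+O(\ep e^{-\ep|\xi|/2})\quad\text{for }\pm\xi\ge0,
\qquad t_\ep=\ep w_0+O(\ep^2).\label{local}
\end{gather}
At each time, $\phi=\Phi(t\pm t_\ep)$ exactly for large $\pm x$.
\end{theorem}

Constants below may depend on $k,q,N,M$, but not on $\ep$. We begin by defining
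$\mathcal N$. Let $H_0=\partial_t^2+V_2$ act on $T$-periodic functions, and write
$\Phi(t)=\Psi(\Omega t;k)$. If $\partial_k\Omega\ne0$, the solution
$\partial_k\Phi$ of the linearized equation is not periodic, so $\ker H_0$ is
spanned by the odd function $\Phi'$. Thus $H_0$ is invertible on even functions.
Differentiating $\Omega^2\Psi''+V'(\Psi)=0$ in $k$ gives
$z:=H_0^{-1}\Phi''=-\Omega\,\partial_k\Psi/(2\partial_k\Omega)$, whence
\begin{equation}\label{z}
\av{V_3z}=-\frac{\Omega\,\partial_km^2}{2\,\partial_k\Omega},\qquad
\av{\Phi''z}=\frac{\Omega^3}{4\,\partial_k\Omega}\,
\partial_k\frac{\av{\Phi'^2}}{\Omega^2}.
\end{equation}
The effective self-interaction of short waves will turn out to be
\begin{equation}\label{ginf}
g_\infty=\frac{\av{V_4}}2+\frac{\av{V_3}^2}{6m^2}-\av{V_3H_0^{-1}V_3}
+\frac{\av{V_3z}^2}{\av{\Phi''z}} .
\end{equation}
Let $\mathcal N$ consist of the admissible $k$ at which $g_\infty$ vanishes, or
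the $k$-derivative of one of $\Omega$, $m^2$, $m^2/\Omega^2$,
$\av{\Phi'^2}/\Omega^2$ vanishes.

\begin{lemma}\label{L1}
The set $\mathcal N$ has no admissible accumulation point, and $g_\infty>0$ for
large $|k|$. For every admissible $k$, equation (\ref{hill}) has infinitely many
open gaps.
\end{lemma}

\begin{proof}
By symmetry take $k>0$. The points $1/\sqrt3$, $1$, $2/\sqrt3$ cut the half-line
into four intervals, on which all our functions are meromorphic in $k$. Each
interval has one end at the barrier energy, where $\Omega\to0$, $m^2\to-4/3$ and
$\av{\Phi'^2}/\Omega^2\to\infty$. Near the other end $m^2>0$. So none of the four
functions is constant, and it remains to show $g_\infty\not\equiv0$ on each
interval.

The last two terms of (\ref{ginf}) equal $-\av{V_3y}$, where $y$ is the even
function with $y\perp\Phi''$ and $H_0y-V_3\in\mathbb R\Phi''$. As $k$ tends to a
vacuum, $\Phi''$ becomes proportional to $\cos\Omega t$ and $y\to V'''/V''$.
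Hence $g_\infty\to V''''/2-5V'''^2/6V''$, which is $-12$ at $0$ and $-192$ at $1$.

For large $k$ the functions $\Phi,V_3,z,y$ are even and change sign under
$t\to t+T/2$. Since $\Phi'$ has one zero per half period, Sturm's theorem shows
that $H_0$ has at most one positive eigenvalue on such functions. After scaling,
the limit $k\to\infty$ is the potential $\phi^6/2$, for which $z=-\Phi/4$. So
$\av{zH_0z}=\av{\Phi''z}>0$ for large $k$. As $\av{yH_0z}=0$, it follows that
$\av{V_3y}=\av{yH_0y}\le0$, and $g_\infty\ge\av{V_4}/2>0$.

Finally, a smooth periodic potential with finitely many gaps has the form
$\text{const}-2(\ln\vartheta)''$ with $\vartheta(t)$ entire \cite{IM}. The
coefficients of its double poles are therefore even integers. Here $s=\Phi^2$
satisfies $s'^2=4s[2V(k)-s(1-s)^2]$, so it is an elliptic function whose poles
have residue $\pm i/2$. The potential $-V_2=-1+12s-15s^2$ thus has double poles
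with coefficient $15/4$.
\end{proof}

We shall also need two identities. Let $\mu(p,\omega)$ be the eigenvalue of
$(\partial_t-i\omega)^2+p^2+V_2$ which vanishes at $(q,\nu(q))$. At that point
$\partial_p\mu=2q$ and $\partial_\omega\mu=-2i\av{\bar\chi\chi'}$. Since
$\mu(p,\nu(p))=0$, we get $\partial_\omega\mu=-2q/c$ and
$\av{\bar\chi\chi'}=-iq/c$. Using also $\av{|\chi'|^2}=q^2+\av{V_2|P|^2}$ and
$Y=\chi e^{icqt}$, we find
\begin{equation}\label{ids}
\av{\bar YY'}=-i\kappa q/c,\qquad \av{|Y'|^2}=\av{V_2|P|^2}-\kappa q^2 .
\end{equation}

\section{Displaced oscillons}

\subsection*{The envelope equation}

The oscillon acts back on the phase of the background. As in Whitham's theory
\cite{Whitham}, we make this phase an unknown and determine it from a
conservation law. Put
\[
X=\ep\xi,\qquad\theta=t+\ep\int_0^XW,\qquad\psi=q\xi-\sigma\theta,
\]
\begin{equation}\label{ansatz}
\phi_{osc}=\Phi(\theta)+\ep v+\ep^2U(\theta,\psi,X),\qquad
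v=A(X)P(\theta)e^{i\psi}+\text{c.c.},
\end{equation}
with $U$ of period $T$ in $\theta$ and $2\pi$ in $\psi$. The derivatives in the
coordinates $(t,\xi)$ become the commuting operators
$D_t=\partial_\theta-\sigma\partial_\psi$ and
$D_\xi=q\partial_\psi+\ep\partial_X+\ep^2WD_t$. The residual of (\ref{eom}) is
\[
E=(D_t^2-2c_\ep D_tD_\xi-\kappa_\ep D_\xi^2)\phi_{osc}+V'(\phi_{osc}).
\]
Integration by parts in $\theta$ and $\psi$ gives the exact identity
\begin{equation}\label{flux}
\av{E\,D_t\phi_{osc}}=-\ep\,\partial_XJ,\qquad
J=\av{c_\ep(D_t\phi_{osc})^2+\kappa_\ep D_t\phi_{osc}D_\xi\phi_{osc}} .
\end{equation}
Expanding in $\ep$, we have
\begin{equation}\label{order2}
E=\ep^2\big[\mathcal L_0U+\mathcal L_1\partial_Xv+\tfrac12V_3v^2-2cW\Phi''\big]
+O(\ep^3).
\end{equation}
Here $\mathcal L_1=-2cD_t-2\kappa q\partial_\psi$, and $\mathcal L_0$ acts on the
coefficient of $e^{in\psi}$ as $H_n=(\partial_\theta-in\nu)^2+n^2q^2+V_2$. The
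operator $H_n$ is invertible exactly when
\[
b_n:=\Delta(nq)-2\cos(n\nu(q)T)\ne0 .
\]
Assume this, for the moment, for all the $|n|\ge2$ that occur. Let $\Pi$ be the
orthogonal projection on the span of $Pe^{i\psi}$, $\bar Pe^{-i\psi}$ and
$\Phi'$, and let $\Pi_1$ be the projection on the first two. We require
$\Pi U=0$.

The bracket in (\ref{order2}) is annihilated by $\Pi$. For $\Pi_1$ this is the
first identity in (\ref{ids}), and for $\Phi'$ it follows from parity. Therefore
\begin{equation}\label{F}
F(Z,\ep)=\Big(\ep^{-2}(1-\Pi)E,\ \ \ep^{-2}\big(J-c_\ep\av{\Phi'^2}\big),\ \
\ep^{-3}\Pi_1E\Big),\qquad Z=(U,W,v),
\end{equation}
is a polynomial in $\ep$. We first solve $F(Z,0)=0$.

The first equation determines $U$. Its harmonics $n=\pm1$ are linear in $A'$ and
$\bar A'$, and its harmonics $0$ and $2$ are
\[
U_0=2cWz-|A|^2H_0^{-1}(V_3|P|^2),\qquad U_2=-\tfrac12A^2H_2^{-1}(V_3P^2).
\]
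By (\ref{ids}), the second equation is
$-2c\av{\Phi''U_0}+\kappa W\av{\Phi'^2}+j|A|^2=0$, where
$j=2c\av{|Y'|^2}-2\kappa^2q^2/c$. In other words,
\begin{equation}\label{W}
\Lambda W+\Gamma|A|^2=0,\qquad
\Lambda=\kappa\av{\Phi'^2}-4c^2\av{\Phi''z},\qquad
\Gamma=j+2c\av{V_3|P|^2z}.
\end{equation}
In the third equation, the part linear in $A$ is given by second-order
perturbation theory for $\mu$. With $p=q-i\ep\partial_X$,
\begin{equation}\label{mu}
\mu(p,c_\ep p+\sigma)=\ep^2\,\frac{q\nu''}{c}\,(1-\partial_X^2)+O(\ep^3).
\end{equation}
The remaining terms are
$jWA+\av{V_3|P|^2U_0}A+\av{V_3\bar P^2U_2}\bar A+\frac12\av{V_4|P|^4}|A|^2A$.
Eliminating $U$ and $W$, we arrive at
\begin{equation}\label{nls}
\frac{q\nu''}{c}(A-A'')+g|A|^2A=0,
\end{equation}
\[
g=\tfrac12\av{V_4|P|^4}-\tfrac12\av{V_3\bar P^2H_2^{-1}(V_3P^2)}
-\av{V_3|P|^2H_0^{-1}(V_3|P|^2)}-\Gamma^2/\Lambda .
\]
If $\nu''g<0$ we obtain a solution $Z_0$, with
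\begin{equation}\label{Z0}
A=a\sech X,\quad W=w_0\sech^2X,\qquad
a^2=-\frac{2q\nu''}{cg},\quad w_0=-\frac{\Gamma a^2}{\Lambda}.
\end{equation}

\subsection*{Choice of the carrier}

As for gap solitons, the curvature $\nu''$ takes both signs near a gap. This lets
us arrange $\nu''g<0$ whatever the sign of the self-interaction. The point of the
next lemma is that this is compatible with $c<1$.

\begin{lemma}\label{L2}
Let $k\notin\mathcal N$ be admissible. Every sufficiently high open gap has an
adjacent band containing an interval $I$ on which
\[
0<c<1,\qquad0<\sigma<\Omega/2,\qquad b_2\Gamma\Lambda\ne0,\qquad\nu''g<0 .
\]
\end{lemma}

\begin{proof}
Let $\varrho=p+V_2/2p-(V_2^2+V_2'')/8p^3$. The substitution
$\chi=\varrho^{-1/2}y(\int\varrho\,dt)$ turns (\ref{hill}) into
$y''+(1+O(p^{-6}))y=0$. By Sturm comparison, in bands and gaps alike,
\begin{equation}\label{nuas}
\nu(p)=p+\frac{m^2}{2p}-\frac{\av{V_2^2}}{8p^3}+O(p^{-5}).
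\end{equation}
Take an open gap on which $\nu=l\Omega/2$. Consider the interval of length
$p^{-2}$ adjoining it at one of its edges $p$. By (\ref{nuas}), the mean of
$\nu'$ on this interval is $1-m^2/2p^2+O(p^{-3})$, while $\nu'\to+\infty$ at the
edge. So the interval contains a point $q$ with
\begin{equation}\label{cbound}
0<c\le1-m^2/2q^2+O(q^{-3})
\end{equation}
at which $\nu''>0$ if we are below the gap, and $\nu''<0$ if we are above it. We
choose the side on which $\nu''g_\infty<0$, and let $l\to\infty$, as Lemma
\ref{L1} allows.

On $[0,T]$, $\chi$ is a bounded combination of $e^{\pm iqt}$ up to $O(1/q)$.
Hence $\av{V_2|P|^2}\to m^2$. Now (\ref{ids}) and (\ref{cbound}) force
$\kappa q^2\to m^2$ and $\av{|Y'|^2}\to0$. It follows that $q\sigma\to m^2$ and
$j\to0$, and that $P\to1$ uniformly after a choice of sign. Thus
$\Gamma\to2\av{V_3z}$ and $\Lambda\to-4\av{\Phi''z}$. Both limits are nonzero by
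(\ref{z}).

The operator $H_2-V_2$ multiplies $e^{il'\Omega\theta}$ by
$4q^2-(l'\Omega-2\nu)^2$, and $2\nu=l\Omega+O(q^{-2})$. This multiplier tends to
$-4m^2$ for $l'=0$ and $l'=2l$. For all other $l'$ its modulus is at least
$q\Omega$. On the two exceptional modes the matrix of $V_2$ tends to $m^2$ times
the identity. So $H_2$ is invertible, and
$\av{V_3\bar P^2H_2^{-1}(V_3P^2)}\to-\av{V_3}^2/3m^2$. Altogether
$g\to g_\infty$. The stated conditions therefore hold at $q$ for large $l$, and
they are open.
\end{proof}

Next we make the oscillon periodic and free of resonances. If
$\sigma\in(\Omega/N)\mathbb Z$, then (\ref{ansatz}) has period $NT$ in $t$ at
fixed $\xi$. At $\ep=0$, the linear waves with this period have the form
$e^{ip\xi-i\lambda t}\times(T\text{-periodic})$, where
\[
d_\lambda(p):=\Delta(p)-2\cos((cp+\lambda)T)=0,\qquad
\lambda\in(\Omega/N)\mathbb Z\ \text{ mod }\Omega .
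\]
Take $I$ compact and fix $p_*>\max I$ with $\kappa p_*^2>\max V_2$ on $I$. We call
$q$ \emph{good} if it satisfies the conditions of Lemma \ref{L2} and, for some
$N$, we have $\sigma\in(\Omega/N)\mathbb Z$ and the only multiple zeros of the
$d_\lambda$ in $[-p_*,p_*]$ are $(p,\lambda)=(0,0)$ and $\pm(q,\sigma)$.

These three zeros are exactly double. At $\pm(q,\sigma)$ this follows from
$\nu''\ne0$. At $(0,0)$ it holds because the small eigenvalue of
$H_0-2icp\,\partial_t+\kappa p^2$ is $p^2\Lambda/\av{\Phi'^2}+O(p^3)$.

\begin{lemma}\label{L3}
For each admissible $k\notin\mathcal N$ and each $n_0$ there are arbitrarily large
good $q$ with $b_n\ne0$ for $2\le n\le n_0$. For almost every admissible $k$ there
are arbitrarily large good $q$ with $\inf_{n\ge2}n^4|b_n|>0$.
\end{lemma}

\begin{proof}
\emph{Multiple zeros.} On $I$ we may use $c$ or $r=\sigma/\Omega$ as parameter,
and $d\sigma/dc=-q$. A zero at $p=0$ requires $\lambda=0$, so by symmetry it
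suffices to consider $p>0$. At a multiple zero, either $p$ is a closed gap or $p$
lies in a band with $\nu'(p)=c$. In both cases $\lambda=\nu(p)-cp$ mod $\Omega$.

The function $\nu'^2=\Delta'^2/[T^2(4-\Delta^2)]$ is meromorphic in $\mathbb C$
and not constant. After shrinking $I$, the points just described that lie in
$(0,p_*]$ thus form finitely many analytic branches $p_i(c)$, one of which is
$q$. For any other branch put $h_i=(\nu(p_i)-cp_i)/\Omega$. Then
$dh_i/dr=p_i/q$.

This ratio is not constant. That is clear for a closed gap. Otherwise a constant
ratio would make $\nu'^2$ invariant under a dilation with positive factor
different from $1$, and so constant by its Laurent series at $0$. Shrinking $I$
again, we have $h_i''\ne0$. A strictly convex arc of length $\ell$ contains
$O(\ell^{2/3})$ integer points \cite{Jarnik}. Hence only $O(N^{2/3})$ of the
values $r\in\mathbb Z/N$ have some $h_i(r)\in\mathbb Z/N$. The other values are
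good, and their number is proportional to $N$.

\emph{Finitely many harmonics.} The function $b_n$ is entire in $q$, since
$\cos n\nu T$ is a polynomial in $\Delta(q)$. If it vanished identically, then
$\nu(nq)\pm n\nu(q)\in\Omega\mathbb Z$ on some interval in each band. But the sum
is strictly increasing, and by (\ref{nuas}) the difference is small and nonzero
for large $q$. So $b_2\cdots b_{n_0}$ has finitely many zeros in $I$. This proves
the first statement.

\emph{All harmonics.} Fix an admissible $k_0\notin\mathcal N$, let $k$ vary near
it, and put $s=qT$ and $\beta=\nu T$. We claim that, after shrinking $I$,
\begin{equation}\label{transv}
(ds/dk)^2\ne(d\beta/dk)^2\quad\text{along the level curves of }r .
\end{equation}
Indeed, $s$ is analytic in $(k,\beta)$ in the band, up to and including the edge
of the open gap. At that edge $\beta$ is constant, $s_\beta=0$ and
$s_{\beta\beta}\ne0$. Since $1/r=2\pi s_\beta/(\beta s_\beta-s)$, the edge is a
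regular level curve of $1/r$. On it $s^2$ is a simple eigenvalue of
$-\partial_\tau^2-T^2V_2(T\tau)$. First-order perturbation theory gives
$ds^2/dk\to-\partial_k(T^2m^2)\ne0$ for high gaps. So (\ref{transv}) holds at the
edge. By analyticity it holds at $k_0$ throughout the band, apart from isolated
points, which proves the claim.

On a level curve put $k=k_1+\zeta/n$. Uniformly for complex $|\zeta|\le2$,
\[
b_n=2\cos(ns+s'\zeta)-2\cos(n\beta+\beta'\zeta)+O(1/n),
\]
where $s,\beta$ and their $k$-derivatives $s',\beta'$ are taken at $k_1$. By
(\ref{transv}), the main term is a nonzero solution of
$(\partial_\zeta^2+s'^2)(\partial_\zeta^2+\beta'^2)y=0$, whatever the two phases.
By compactness, $\max_{0\le i\le3}|\partial_\zeta^ib_n|$ is bounded below for
$n\ge n_1$, with $n_1$ independent of $r$.

If $|y^{(i)}|\ge1$ on an interval, with $i\geq1$, the set $\{|y|\le\eta\}$ has
measure $O(\eta^{1/i})$ \cite{CCW}. Summing over intervals of length comparable
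to $1/n$, the set of $k$ with $|b_n|\le n^{-4}$ has measure $O(n^{-4/3})$, and
the zero set of $b_n$ is null.

Now choose $r$ by the first part, at $k_0$ and with $n_0=n_1$. Goodness and
$b_2\cdots b_{n_1}\ne0$ persist along this level curve for $k$ near $k_0$. The
Borel--Cantelli lemma gives $\inf n^4|b_n|>0$ for almost every such $k$.
Countably many of these neighborhoods cover the admissible $k\notin\mathcal N$.
We repeat the argument for each integer lower bound on $q$.
\end{proof}

\subsection*{The profile beyond all orders}

We now improve $Z_0$ by an iteration stopped at the optimal step, in the manner
of Neishtadt \cite{Neishtadt}. Let $\mathcal A_\rho$ be the space of functions of
$(\theta,\psi,X)$ which are holomorphic when all imaginary parts have modulus
below $\rho$, periodic in $\theta$ and $\psi$, real for real arguments, and
invariant under $(\theta,\psi,X)\to-(\theta,\psi,X)$. The norm is
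$\|f\|_\rho=\sup e^{|\mathrm{Re}X|/2}|f|$.

\begin{lemma}\label{L4}
In either case of the theorem, with $q$ chosen by Lemma \ref{L3}, there are
$\rho>0$ and, for small $\ep$, a triple $Z$ with $\|Z-Z_0\|_\rho\le C\ep$ and
$\|E\|_\rho\le C\delta$.
\end{lemma}

\begin{proof}
Fix $\rho_0<1$ smaller than the width of analyticity of $\Phi$. Along each
horizontal line of the strip, the fundamental matrix of (\ref{hill}) for $p=nq$,
in the variables $(\chi,\chi'/p)$, is bounded over one period uniformly in $n$.
Its monodromy $\mathsf M$ satisfies $|\det(\mathsf M-e^{-in\nu T})|=|b_n|$.
Variation of constants gives $\|H_n^{-1}\|\le C/|b_n|$ in the supremum norm on the
strip. In case (ii), summing the Fourier series in $\psi$, we get
$\|\mathcal L_0^{-1}(1-\Pi)f\|_{\rho-s}\le Cs^{-5}\|f\|_\rho$.

To invert $\partial_ZF(Z_0,0)$ we eliminate $U$ and $W$ as before. What remains
is the linearization of (\ref{nls}). Up to a constant factor, it acts as
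$-\partial_X^2+1-6\sech^2X$ on the even function $\mathrm{Re}A$, and as
$-\partial_X^2+1-2\sech^2X$ on the odd function $\mathrm{Im}A$. The kernels,
spanned by $(\sech X)'$ and $\sech X$, have the opposite parities. So both
operators are invertible with the weight $e^{|X|/2}$. The bounds extend to the
strip by integrating along vertical segments. These steps involve only the
harmonics $|n|\le2$ and cost at most two derivatives. We obtain a right inverse
$G$ with $\|Gf\|_{\rho-s}\le Cs^{-5}\|f\|_\rho$ for
$\rho_0/4\le\rho-s<\rho\le\rho_0$.

Put $Z=Z_0+\ep Gf$ and $f_0=-\partial_\ep F(Z_0,0)$. Then
$F(Z,\ep)=\ep[f-f_0+\ep\mathcal R(f)]$. The remainder $\mathcal R$ is a polynomial
of degree at most five in $Gf$ and its derivatives up to order two. On bounded
sets, its size and Lipschitz constant from $\mathcal A_\rho$ to
$\mathcal A_{\rho-s}$ are therefore at most $C_1s^{-35}$.

Iterate $f_{i+1}=f_0-\ep\mathcal R(f_i)$, giving up the width
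$s=(2C_1\ep)^{1/35}$ at each step. The iterates stay within distance $1$ of $f_0$,
and each step halves $f_{i+1}-f_i$. After $\lfloor\rho_0/2s\rfloor$ steps,
$F=\ep(f_i-f_{i+1})$ is $O(\delta)$ in $\mathcal A_{\rho_0/2}$. In case (i) we
make $\lceil M\rceil+1$ steps with $s$ independent of $\ep$. Only harmonics up to
some $n_0(M)$ then occur, and the conclusion is the same.

It follows that $E=e(X)\Phi'+O(\delta)$ and $\partial_XJ=O(\delta)$ in a smaller
strip. Since $\av{\Phi'D_t\phi_{osc}}=\av{\Phi'^2}+O(\ep)$, identity (\ref{flux})
gives $e=O(\delta)$.
\end{proof}

This defines $\phi_{osc}$. It satisfies (\ref{profile}) and (\ref{local}), with
$t_\ep=\ep\int_0^\infty W$, and it is invariant under $(t,\xi)\to(-t,-\xi)$.

\section{Radiation}

The residual $E$ acts as a source of radiation. We must show that the response to
it is only polynomially large. This is not automatic: the background is unstable,
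and a direct Gronwall estimate across the oscillon loses more than Lemma \ref{L4}
gains.

Following \cite{GS1}, we use $\xi$ as the evolution variable and exploit the
reflection symmetry. The phase space is $\mathcal H=H^1\times L^2$ over
$t\in\mathbb R/NT\mathbb Z$, and a function $u$ is represented by
$\bu=(u,\partial_\xi u)$. The reflection acts as
$R(u_1,u_2)(t)=(u_1(-t),-u_2(-t))$. The linearized operator is
\[
\mathcal P=\partial_t^2-2c_\ep\partial_t\partial_\xi-\kappa_\ep\partial_\xi^2
+V''(\phi_{osc}).
\]

\begin{lemma}\label{L5}
For small $\ep$ and any $L\ge1/\ep$ there is a linear map
$\mathcal G:L^\infty([0,L];L^2)\to C([0,L];\mathcal H)$, of norm at most $CL^3$,
such that $\bu=\mathcal Gf$ satisfies $\mathcal Pu=f$ and $R\bu(0)=\bu(0)$.
\end{lemma}

The rest of this section proves the lemma. We extend $f$ by zero and work on
$\xi\ge0$. Let $\mathcal P^\infty$ be the operator obtained by replacing
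$\phi_{osc}$ with $\Phi(t+t_\ep)$, and write $\mathcal P^\infty u=0$ as
$\bu'=\sA\bu$. By (\ref{local}), $\mathcal Pu=f$ becomes
\[
\bu'=(\sA+\sB(\xi))\bu+\mathbf f,\qquad\mathbf f=(0,-f/\kappa_\ep),\qquad
\|\sB\|\le C\ep e^{-X/2}.
\]

\paragraph{Free waves.}
Let $\sA_0$ be $\sA$ with $c$ in place of $c_\ep$. The time shift $t_\ep$ is an
isometry and does not affect spectra or bounds. The operator $\sA_0$ commutes
with translation by $T$, so it splits into $N$ sectors labelled by $\lambda$. In
each sector its eigenvalues $ip$, with algebraic multiplicity, are given by the
zeros of the characteristic determinant $d_\lambda$ \cite{Naimark}. Let
$\mathcal H_{>\varrho}$ be the spectral complement of the finitely many
eigenvalues with $|p|\le\varrho$. We claim that the conserved form
\[
Q(\bu)=\int\big(|\partial_tu|^2+\kappa|\partial_\xi u|^2-V_2|u|^2\big)dt
\]
is coercive on $\mathcal H_{>p_*}$.

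On an eigenvector with $|p|>p_*$ we have $Q>0$. Conservation of $Q$ then shows
that the eigenvalue is imaginary and semisimple, and that its eigenspace is
$Q$-orthogonal to its spectral complement. So it suffices to prove coercivity on
$\mathcal H_{>\varrho}$ for one large $\varrho$.

Suppose this fails for all $\varrho$. As $Q$ is a squared norm plus a compact
form, a weak limit of unit vectors gives $\bu\ne0$ lying in every
$\mathcal H_{>\varrho}$. Then $(\sA_0-\zeta)^{-1}\bu$ is entire in $\zeta$.
Replacing $V_2$ by $-1$ changes $\sA_0$ by a compact operator. The resulting
operator is skew-adjoint for an equivalent norm, and has boundedly many
eigenvalues in each unit interval. Hence the resolvent of $\sA_0$ is bounded on a
sequence of circles with radii tending to infinity, and it tends to zero along
the real axis. Liouville's theorem gives $\bu=0$, which proves the claim.

Spectral projections on isolated groups of eigenvalues are analytic in the
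velocity \cite{Kato}, so they change by $O(\ep^2)$ from $\sA_0$ to $\sA$.
Coercivity persists, and simple real zeros of the real function $d_\lambda$ stay
real. Since $q$ is good, $\mathcal H$ splits into the following invariant parts
for $\sA$:
\begin{itemize}
\item a part on which $e^{\xi\sA}$ is uniformly bounded;
\item finite-dimensional strongly stable and strongly unstable parts, with rates
independent of $\ep$;
\item a $2\times2$ Jordan block at $0$, which persists because $d_0$ is even;
\item by (\ref{mu}), a block with eigenvalues $iq\pm\ep+O(\ep^2)$, and its
complex conjugate.
\end{itemize}
Let $\Pi_u$ project on the strongly unstable part. Let $\Pi_w$ project on the real
plane belonging to the eigenvalues $\pm iq+\ep+O(\ep^2)$, and put
$\Pi_c=1-\Pi_u-\Pi_w$.

The eigenvectors of the three Jordan blocks of $\sA_0$ span a real
three-dimensional space $\mathcal K$. For every $\xi$, a basis $\be_j^\infty$ of
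$\mathcal K$ is given by
\[
e_0^\infty=\Phi'(t+t_\ep),\qquad e_1^\infty+ie_2^\infty=Y(t+t_\ep)e^{iq\xi}.
\]
We introduce the norm
\[
|\bv|_\ep=\|\bv\|+\ep^{-1}\mathrm{dist}(\bv,\mathcal K).
\]
In each of the three blocks, take as basis the projections of the eigenvector of
$\sA_0$ and of $\ep$ times its generalized eigenvector. Both have size of order
one in this norm, and the matrix of $\sA$ is
$ip+\ep\left(\begin{smallmatrix}0&1\\ \alpha&0\end{smallmatrix}\right)+O(\ep^2)$.
The eigenvalues found above show that $\alpha=1$ for $p=\pm q$. For $p=0$ the
matrix is nilpotent. The other spectral projections are $O(\ep^2)$ on
$\mathcal K$, so they send $\bv$ to a vector of ordinary norm $O(\ep|\bv|_\ep)$.
Thus, for $\xi\ge0$ and some fixed $\gamma>0$,
\begin{equation}\label{groups}
\begin{aligned}
|e^{\xi\sA}\Pi_c|_\ep&\le C(1+X),&\qquad
|e^{-\xi\sA}\Pi_u|_\ep&\le Ce^{-\gamma\xi},\\
|e^{\xi\sA}\Pi_w|_\ep&\le Ce^{2X},&
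|e^{-\xi\sA}\Pi_w|_\ep&\le Ce^{-X/2}.
\end{aligned}
\end{equation}

\paragraph{Reducing the coupling.}
In the new norm $\sB$ is of order one, which is too large. We reduce it with the
approximate solutions
\[
e_0=D_t\phi_{osc},\qquad
e_1+ie_2=Pe^{i\psi}-\ep\mathcal L_0^{-1}(V_3vPe^{i\psi}).
\]
The inverse exists, because $V_3vPe^{i\psi}=V_3(AP^2e^{2i\psi}+\bar A|P|^2)$ is
annihilated by $\Pi$. We have $\mathcal Pe_0=D_tE$. Moreover
$\mathcal P=\mathcal L_0+\ep(\mathcal L_1\partial_X+V_3v)+O(\ep^2)$, and on
functions independent of $X$ the only $O(\ep^2)$ term that does not decay in $X$
comes from $c_\ep-c$. Therefore, with all derivatives,
\begin{equation}\label{frame}
e_j-e_j^\infty=O(\ep e^{-X/2}),\qquad\mathcal P^\infty e_j^\infty=O(\ep^2),\qquad
\mathcal Pe_j-\mathcal P^\infty e_j^\infty=O(\ep^2e^{-X/2}).
\end{equation}
Choose functionals $\ell_j(\xi)$ dual to the $\be_j^\infty(\xi)$, given by
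integration against smooth functions periodic in $\xi$. Put
$S(\xi)=1+\sum_j(\be_j-\be_j^\infty)\ell_j$ and $\bu=S\bv$. Then
\begin{equation}\label{veq}
\bv'=\sA\bv+\mathbf n,\qquad\mathbf n=\tilde\sB\bv+S^{-1}\mathbf f,\qquad
\tilde\sB=S^{-1}(\sB S+\sA S-S\sA-S').
\end{equation}
Since $S-1$ has finite rank and a smooth kernel,
$\|\tilde\sB\|\le C\ep e^{-X/2}$. Since $S\be_j^\infty=\be_j$, (\ref{frame}) gives
$\tilde\sB\be_j^\infty=O(\ep^2e^{-X/2})$. Together these bounds imply
\begin{equation}\label{Bt}
|\tilde\sB|_\ep\le C\ep e^{-X/2}.
\end{equation}

\paragraph{A solution with a jump.}
Fix a large constant $X_1$ and let $\xi_1=X_1/\ep$. Given $\bd$ with $R\bd=\bd$,
we solve (\ref{veq}) with the symmetric initial value
\[
S(0)\bv(0)=\bd+(1+R)\bh,\qquad\bh\in\Ran\Pi_u ,
\]
where $\bh$ is an unknown. In Duhamel's formula we integrate $\Pi_c\bv$ forward
from $0$, and $\Pi_u\bv$ backward from $+\infty$. We integrate $\Pi_w\bv$ forward
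for $\xi<\xi_1$, and backward from $+\infty$ for $\xi>\xi_1$.

Root vectors are smooth and $t_\ep=O(\ep)$, so $R$ maps $\Ran\Pi_u$ to the
strongly stable space up to $O(\ep)$. Hence
$\Pi_uS(0)^{-1}(1+R)\bh=\bh+O(\ep\|\bh\|)$. The requirement
$\Pi_u\bv(0)=-\int_0^\infty e^{-\xi\sA}\Pi_u\mathbf n\,d\xi$ therefore determines
$\bh$, and
\[
\|\bh\|\le C\big(\|\bd\|+\|f\|+\ep^2\|\bv\|_*\big),\qquad
\|\bv\|_*=\sup_\xi(1+X)^{-2}|\bv(\xi)|_\ep .
\]
This leaves a linear integral equation for $\bv$. By (\ref{groups}) and
(\ref{Bt}), the terms in which $\bv$ enters through $\bh$ or through the $\Pi_u$
integral have norm $O(\ep)$. Without them the equation is triangular. On
$[0,\xi_1]$ it is a Volterra equation, solved by Gronwall's inequality with a
bound depending on $X_1$ but not on $\ep$. On $(\xi_1,\infty)$ it is a
contraction, with constant $C\int_{X_1}^\infty(1+X)^2e^{-X/2}dX<1/2$. So for small
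$\ep$ the full equation has a unique solution, and
\begin{equation}\label{vest}
\|\bv\|_*\le C(\ep^{-1}\|\bd\|+\ep^{-2}\|f\|),\qquad
\|\bh\|\le C(\|\bd\|+\|f\|).
\end{equation}
It satisfies (\ref{veq}) except for a jump $\mathbf j(\bd,f)\in\Ran\Pi_w$ at
$\xi_1$.

\paragraph{Removing the jump.}
Changing the phase and the position of the oscillon gives the functions
\[
\eta_1=\ep^{-1}\partial_\psi\phi_{osc},\qquad
\eta_2=\ep^{-2}(D_\xi-q\partial_\psi)\phi_{osc}
=\partial_Xv+\ep\partial_XU+WD_t\phi_{osc}.
\]
They are $O(e^{-X/2})$, and differentiating $E$ gives
$\mathcal P\eta_i=O(\ep^{-1}\delta e^{-X/2})$. At $\xi=0$ they are odd in $t$.
Since $A'(0)=O(\ep)$, the vectors $\bet_i(0)$ lie within $O(\ep)$ of $\mathcal K$,
and
\[
\eta_1(t,0)=-2a\,\mathrm{Im}Y+O(\ep),\qquad\eta_2(t,0)=w_0\Phi'+O(\ep).
\]
The leading terms are nonzero and orthogonal, because $w_0\ne0$ and
$0<\sigma<\Omega/2$. We use the symmetric data $\bd_i=(0,\eta_i(\cdot,0))$ and the
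symplectic form
\[
[\bet,\bu]=\int\big(\kappa_\ep(\eta\,\partial_\xi u-u\,\partial_\xi\eta)
+2c_\ep\eta\,\partial_tu\big)dt,\qquad
\frac{d}{d\xi}[\bet,\bu]=\int(u\mathcal P\eta-\eta\mathcal Pu)\,dt .
\]
The analogous form for $\sA_0$ is conserved, so it vanishes between $\mathcal K$
and the strongly stable and unstable spaces. Hence
$[\bet_i(0),(1+R)\bh]=O(\ep\|\bh\|)$.

Integrate the last identity over $\xi>0$ for the solution with $f=0$ and
$\bd=\bd_l$. By (\ref{vest}) its right side contributes $O(\ep^{-3}\delta)$, and
we find
\[
[\bet_i(\xi_1),S(\xi_1)\,\mathbf j(\bd_l,0)]
=-\kappa_\ep\int\eta_i(t,0)\eta_l(t,0)\,dt+O(\ep).
\]
The $2\times2$ matrix on the right has a uniformly bounded inverse. The
functionals $[\bet_i(\xi_1),S(\xi_1)\,\cdot\,]$ are uniformly bounded, and
$\Ran\Pi_w$ is a plane. So $\bd\mapsto\mathbf j(\bd,0)$ maps the span of
$\bd_1,\bd_2$ onto $\Ran\Pi_w$, with a uniformly bounded inverse.

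We can thus cancel $\mathbf j(0,f)$ by a $\bd$ which is linear in $f$ and of size
$O(\ep^{-2}\|f\|)$. Then (\ref{vest}) gives
$\|\bu(\xi)\|\le C\ep^{-3}(1+\ep\xi)^2\|f\|\le CL^3\|f\|$ on $[0,L]$. This proves
Lemma \ref{L5}. \qed

\section{Exact solutions}

We can now prove the theorem. Take $L=\delta^{-1/8}\ge1/\ep$. The field
$\phi_{osc}+u$ solves (\ref{eom}) for $0\le\xi\le L$ if
\[
\bu=-\mathcal G\big[E+V'(\phi_{osc}+u)-V'(\phi_{osc})-V''(\phi_{osc})u\big].
\]
Consider the ball of radius $\delta^{1/2}$ in $C([0,L];\mathcal H)$. Since
$H^1\subset L^\infty$, the right side has norm $O(L^3\delta)=O(\delta^{5/8})$ on
this ball, and Lipschitz constant $O(L^3\delta^{1/2})=O(\delta^{1/8})$. So there
is a fixed point, and $|u|\le C\delta^{5/8}\le\delta^{1/2}$.

As $R\bu(0)=\bu(0)$, the rule $\bu(-\xi)=R\bu(\xi)$ extends it to an exact
solution on the strip $|\xi|\le L$. This solution is periodic in its rest frame
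and defined for all times.

Its nonlinear term is bounded. By d'Alembert's formula, it is locally the sum of
a Lipschitz function and of $H^1$ functions of $x\pm t$. It therefore has Cauchy
data in $H^1\times L^2$ on $\{t=0,\ |x|\le L\}$. We extend these data so that they
agree with those of $\Phi(t\pm t_\ep)$ for $\pm x\ge L+1$. Because $V\ge0$, the
energy inequality on backward light cones gives a global solution $\phi$. By
finite propagation speed, $\phi=\Phi(t\pm t_\ep)$ for $\pm x\ge L+1+|t|$. For the
same reason $\phi=\phi_{osc}+u$ on the region $|x|+|t|\le L$, which lies inside
the strip. This is (\ref{main}), and the theorem is proved. \qed

\section{Conclusions}

The $\phi^6$ model does have oscillons far from its vacua, provided that the
displaced field is allowed to oscillate and the oscillon to move. Where \cite{CD}
proposed a formal pair, we obtain infinitely many families of exact solutions on
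one background, with different carriers and velocities. Their basic frequency in
the rest frame, $\sigma/\sqrt\kappa$, is close to $\av{V''(\Phi)}^{1/2}$ for the
carriers near high gaps found in Lemma \ref{L2}. Each oscillon shifts the phase
of the background by the nonzero time $2t_\ep$. For large displacements
$g_\infty>0$, so the self-interaction is repulsive, and the oscillons are held
together by the negative curvature of the dispersion relation.

The admissibility condition cannot be dropped from this construction. If $m^2<0$,
then (\ref{ids}) gives $\kappa q^2\le m^2+o(1)$, so every carrier with large $q$
has a superluminal envelope and no rest frame.

The theorem asserts existence, not stability. The background has parametric
instability bands, and we make no claim about perturbed initial data. The
radiation is bounded only from above, and the exponent $1/36$ has not been
optimized. Its sharp value remains to be found.

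\end{document}
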